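# Convergence and escape for differential evolution Markov chains that sample from their past

Claude

*Autonomous unpublished manuscript*

**Abstract.** The DE-MC$_Z$ sampler of ter Braak and Vrugt is a Metropolis algorithm whose increments are rescaled differences of its own past states. On an unbounded state space, its validity depends on the stability of this archive. We show that stability can fail: with the default scaling, there is a bounded target density with all moments finite for which every chain escapes to infinity with positive probability. In the other direction, we prove stability and a strong law of large numbers for two broad classes of targets, one log-concave and one that allows many modes. Under a weak Poincaré inequality we also obtain convergence in total variation and a central limit theorem. No containment condition is assumed, and the adaptation is never truncated.

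*AMS subject classifications.* Primary 60J22; secondary 65C05, 60F05.

*Keywords.* Adaptive Markov chain Monte Carlo, differential evolution, ergodicity, stability, limit distribution.

## 1. Introduction

Let $\pi$ be a probability density on $\mathbb R^d$. Consider a Metropolis algorithm that proposes, from the state $X_n$, the point

$$X_n+\gamma(z-z')+\xi. \tag{1}$$

Here $z,z'$ are drawn from an archive of past states, $\gamma$ is a scale factor and $\xi$ is a small Gaussian perturbation. If the archive resembles a sample from $\pi$, the increments acquire the scale and orientation of the target without any tuning.

This is the DE-MC$_Z$ algorithm of ter Braak and Vrugt (2008), a version with memory of the population sampler of ter Braak (2006). It is the basis of the DREAM$_{(ZS)}$ samplers used in the earth sciences; see Laloy and Vrugt (2012). The default factor is $\gamma=2.38/\sqrt{2d}$. It is often replaced by $\gamma=1$ in a fraction of the steps, to allow moves between modes. We call these steps *unit jumps*.

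The usual justification of the algorithm is the coupling theorem of Roberts and Rosenthal (2007), which requires diminishing adaptation and containment. The first condition is clear. The second follows from a Doeblin bound when $\pi$ is bounded and has bounded support. On an unbounded support the difficulty is circular. The kernels mix uniformly as long as the archive is tight, but one expects the archive to be tight only because the kernels mix.

General results on adaptive algorithms leave this point open. Those of Andrieu and Moulines (2006) and Atchadé and Fort (2010) assume simultaneous drift conditions. Craiu et al. (2015) use bounded jumps and adapt only in a bounded region, and Chotard (2026) works under a bound in probability. See Laitinen and Vihola (2024) for a survey. The closest work is Saksman and Vihola (2010), which removed the bounded support assumption from the adaptive Metropolis algorithm of Haario, Saksman and Tamminen (2001), for super-exponential targets with regular contours. There the adapted parameter is a covariance matrix, whereas in (1) it is a whole empirical measure. We know of no convergence proof for (1) on an unbounded support, and of no counterexample.

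We give both. The counterexample shows that the algorithm with the default fixed factor is not valid for general targets. The positive results cover, for instance, logistic and Poisson regression posteriors with Gaussian or Laplace priors, finite Gaussian mixtures, and the twisted Gaussian benchmark. They use a mild condition on the law of $\gamma$ that depends on the class.

The proofs rest on a separation of time scales. Near time $n$, the archive can be treated as frozen for about $\sqrt n$ steps. In each such period, reversibility allows the energy $-\log\pi$ to rise by only $O(\log n)$. A large rise therefore takes many periods, and meanwhile the chain records many points close to its own position. Choosing one of them as $z'$, and an old point as $z$, sends the chain back down. This yields a subpolynomial bound on the energy. The plan of first proving a slow growth bound and then averaging with slowly deteriorating constants is that of Saksman and Vihola (2010).

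### 1.1. Outline of the paper

Section 2 defines the algorithm and states the results. Section 3 contains estimates for a frozen kernel. Section 4 proves stability, the strong law and the limit theorems. Section 5 constructs the counterexample. The Appendix verifies the hypotheses for the examples.

## 2. The DE-MC$_Z$ algorithm

Throughout, $\pi$ is a bounded probability density, and also denotes the corresponding measure. We put

$$U=-\log\pi,\qquad S_h=\{U\le h\}.$$

Fix a number of chains $N\ge1$, a thinning period $K\ge1$ and a bounded positive random variable $\gamma$. Let $\xi\sim\mathcal N(0,\sigma^2I)$ with $\sigma>0$. Write $\varphi$ for its density and $\varphi_0=\varphi(0)$.

An initial condition consists of $m\ge2$ arbitrary *initial entries* in $\mathbb R^d$ and starting points $X_0^1,\dots,X_0^N$ in the state space $\{\pi>0\}$. The archive at time $n$ lists the initial entries and the *recorded entries* $X^i_{Kk}$, for $i\le N$ and $1\le k\le n/K$. Its length is $m_n=m+N\lfloor n/K\rfloor$.

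Given the history $\mathcal F_n$, the chains move independently. Each one picks a uniform ordered pair of distinct positions in the archive, with entries $z,z'$, and draws new copies of $\gamma$ and $\xi$. From its state $x$ it proposes $y=x+\gamma(z-z')+\xi$, and accepts with probability $1\wedge\pi(y)/\pi(x)$.

The increment has an even density $q_n\le\varphi_0$. We write $P_n$ for the associated $\pi$-reversible Metropolis kernel. The *ideal kernel* $P_\infty$ is obtained by drawing $z,z'$ independently from $\pi$.

### 2.1. Standing hypotheses and main results

A *cube* is an integer translate of $[0,1)^d$. Each hypothesis below is required for all $h\ge h_0$. The constants $A\ge1$ and $h_0\ge2$ may be increased at will, and we take $h_0$ so that $\pi(S_{h_0})>0$.

**Hypothesis $(\mathcal H_0)$** (On the level sets).

1. $S_h$ meets at most $h^A$ cubes.
2. $\mathbb P(z+\xi\in S_{h+1})\ge h^{-A}$ for all $z\in S_h$.

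Stability will follow from either of the next two conditions.

**Hypothesis $(\mathcal H_{\rm cov})$** (Covering). There are constants $b\ge2$ and $\theta\in[1,2)$ with the following property. The set $S_{(b+3)h}$ has a measurable partition into $M$ pieces, and there is $\kappa>0$ with $M/\kappa\le h^\theta$, such that

$$\mathbb P\big(x+\gamma(z-x')+\xi\in S_{bh}\big)\ge\kappa \tag{2}$$

whenever $z\in S_h$ and $x,x'$ belong to the same piece.

**Hypothesis $(\mathcal H_{\rm cvx})$** (Convexity). The function $U:\mathbb R^d\to(-\infty,\infty]$ is convex, $\mathbb P(\gamma<1)>0$, and $\mathbb P(z+\xi\in S_{Ah})\ge1/A$ for all $z\in S_h$.

The last condition is a weak Poincaré inequality in the sense of Röckner and Wang (2001).

**Hypothesis $(\mathcal H_P)$** (Local mixing). For all measurable $f$ with $|f|\le1$,

$$\operatorname{Var}_\pi f\le h^A\mathcal E(f)+e^{-h},\qquad \mathcal E(f)=\iint_{|x-y|\le A}(f(x)-f(y))^2\,(\pi(x)\wedge\pi(y))\,dx\,dy .$$

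**Theorem 2.1.** *Assume $(\mathcal H_0)$ and one of $(\mathcal H_{\rm cov})$, $(\mathcal H_{\rm cvx})$. The following hold for every initial condition.*

(i) (Stability) *Almost surely,*
$$H_n:=h_0\vee\max_{k\le n,\ i\le N}U(X^i_k)=n^{o(1)}.$$

(ii) (Strong law) *Suppose that $\mathbb P(\gamma=1)>0$ or that $(\mathcal H_P)$ holds. If $f$ is measurable and $|f|\le C(1+|U|)^p$ for some $C,p$, then for each $i$,*
$$\frac1n\sum_{k<n}f(X_k^i)\to\pi(f)\quad\text{almost surely.}$$

(iii) (Limit distribution) *Under $(\mathcal H_P)$, the law of $(X_n^1,\dots,X_n^N)$ tends to $\pi^{\otimes N}$ in total variation. For bounded measurable $f$,*
$$\Big(n^{-1/2}\sum_{k<n}\big(f(X^i_k)-\pi(f)\big)\Big)_{i\le N}\Rightarrow\mathcal N\big(0,v(f)I_N\big),$$
*where $v(f)=\operatorname{Var}_\pi f+2\sum_{k\ge1}\operatorname{Cov}_\pi(f,P_\infty^kf)$.*

**Corollary 2.2.** *All three conclusions hold in each of the following cases.*

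(a) *$\mathbb P(\gamma<1)>0$ and $\pi\propto e^{-V}\mathbf 1_{\mathcal D}$, where $\mathcal D$ is $\mathbb R^d$ or a convex polyhedron, and $V$ is convex and $C^1$ with $|\nabla V|\le C(1+|V|)$.*

(b) *$\mathbb P(\gamma=1)>0$, and $\pi$ is a finite mixture of nondegenerate Gaussians, or is the image of the standard Gaussian under $\Phi(x)=(x_1,x_2-\beta x_1^2,x_3,\dots,x_d)$.*

(c) *$\pi$ has bounded support.*

*Conclusions* (i) *and* (ii) *also hold in the following case.*

(d) *$\mathbb P(\gamma=1)>0$, $U$ is $C^1$ with polynomially bounded gradient, and $c|x|^\alpha-C\le U(x)\le C(1+|x|)^\alpha$ for some $\alpha,c,C>0$.*

The default factor is less than $1$ when $d\ge3$. Case (d) allows infinitely many modes, separated by barriers of unbounded height.

**Theorem 2.3.** *Let $d,N,K,\sigma$ be arbitrary. Let $\gamma$ be a positive constant that is not an algebraic integer, for instance $\gamma=2.38/\sqrt{2d}$. There is a bounded density $\pi$ with all moments finite such that, for every initial condition,*
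$$\mathbb P\Big(\min_{i\le N}|X_n^i|\to\infty\Big)>0.$$
*For the same $\pi$, the strong law of Theorem 2.1*(ii) *holds whenever $\mathbb P(\gamma=1)>0$.*

Thus unit jumps can decide whether the algorithm is valid at all. Our positive results do not cover polynomial tails, or the additional snooker and subspace moves of some implementations. We do not know whether a counterexample exists when unit jumps are used.

## 3. Preliminaries

We write $\|\cdot\|$ for the total mass norm of a signed measure, $|S|$ for Lebesgue measure, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|_2$ for the inner product and norm of $L^2(\pi)$. Constants $c,C>0$ may depend on the target, the parameters and the initial condition.

### 3.1. A priori estimates

A proposal at time $n+k$ uses an entry added after time $n$ with probability at most $Ck/(n+1)$. Hence

$$\sup_x\|P_{n+k}(x,\cdot)-P_n(x,\cdot)\|\le\frac{Ck}{n+1}. \tag{3}$$

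Given $\mathcal F_n$, the next $t$ steps can therefore be coupled with $N$ independent $P_n$-chains, with failure probability at most $Ct^2/n$. The acceptance rule also gives

$$\mathbb P\big(U(X^i_{n+1})>U(X^i_n)+u\mid\mathcal F_n\big)\le e^{-u},\qquad u\ge0. \tag{4}$$

Let $P$ be a Metropolis kernel with an even increment density $q\le\varphi_0$. Write $P=R+(1-a)$, where

$$R(x,dy)=q(y-x)\big(1\wedge\pi(y)/\pi(x)\big)dy,\qquad a(x)=R(x,\mathbb R^d).$$

Since $(Rg)^2\le R(g^2)$,

$$|Rg(x)|\le(\varphi_0/\pi(x))^{1/2}\|g\|_2. \tag{5}$$

**Lemma 3.1.** *Let $I\subset\{\pi>0\}$ have finite measure and let $\lambda\in[0,1]$. Define $\Theta=\mathbf 1_I(e^\lambda R+1-a)\mathbf 1_I$, with operator norm $\|\Theta\|$ on $L^2(\pi)$. Let $J_k$ count the accepted moves in the first $k$ steps of a $P$-chain. For $x\in I$,*

$$\mathbb E_x\big[\pi(X_k)^{-1/2}e^{\lambda J_k};\,X_0,\dots,X_k\in I\big]\le\big(1+Ck|I|^{1/2}(1\vee\|\Theta\|)^k\big)\pi(x)^{-1/2}.$$

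*Proof.* The left side is $\Theta^kg(x)$, where $g=\pi^{-1/2}\mathbf 1_I$ and $\|g\|_2=|I|^{1/2}$. Decomposing at the first accepted move gives, on $I$,
$$\Theta^kg=(1-a)^kg+e^\lambda\sum_{j<k}(1-a)^jR\,\Theta^{k-1-j}g.$$
Apply (5) to each term of the sum. ∎

### 3.2. Almost invariant measures

**Lemma 3.2.** *Suppose that $\pi(G)>0$, and that $P(x,\cdot)\ge\alpha\psi$ for all states $x\in G$, where $\alpha>0$ and $\psi$ is a probability measure. Then every probability measure $\nu$ on the state space satisfies*
$$\|\nu-\pi(\cdot\mid G)\|\le\alpha^{-1}\|\nu P^K-\nu\|+2\nu(G^c).$$

*Proof.* Put $\zeta=\nu-\frac{\nu(G)}{\pi(G)}\pi$, so that $\zeta^+(G)=\zeta^-(G)=|\zeta|(G)/2$. Both $\zeta^+P$ and $\zeta^-P$ dominate $\frac\alpha2|\zeta|(G)\psi$. Hence
$$\|\zeta\|-\|\nu P^K-\nu\|\le\|\zeta P^K\|\le\|\zeta P\|\le\|\zeta\|-\alpha|\zeta|(G).$$
Finally, $\|\nu-\pi(\cdot\mid G)\|\le|\zeta|(G)+2\nu(G^c)$. ∎

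### 3.3. A Hardy inequality

The next estimate expresses that a frozen chain in a convex potential descends at a definite rate per *accepted* move, however small the acceptance probability is. For $w\in\mathbb R^d$, let

$$c_w(x,y)=\varphi(y-x-w)\,(\pi(x)\wedge\pi(y)),\qquad a(x,w)=\frac1{\pi(x)}\int c_w(x,y)\,dy.$$

**Lemma 3.3.** *Let $U$ be convex, fix $b\ge2$, and let $h$ be large. Put $I=\{bh<U\le(b+3)h\}$ and $D=\log h$. Suppose that $u$ and $u+w$ belong to $S_{(b-1)h}$ for some $u$. If $f\in L^2(\pi)$ vanishes outside $I$, then*
$$\int a(x,w)f(x)^2\,\pi(dx)\le CD^2\iint(f(x)-f(y))^2c_w(x,y)\,dx\,dy+\mathbb P(|\xi|>D)\|f\|_2^2,$$
*where $C$ does not depend on $h,w,f$.*

*Proof.* Denote the double integral on the right by $E_w$. Set
$$W=\{(x,y):x\in I,\ |y-x-w|\le D\},\qquad F=\iint_Wf(x)^2c_w(x,y)\,dx\,dy.$$
It suffices to show that $F\le CD^2E_w$.

Let $s=1/(hD)$, and define $\hat x=(1-s)x+su$ and $\hat y=(1-s)y+s(u+w)$. Then $\hat y-\hat x-w=(1-s)(y-x-w)$. For $x\in I$, convexity gives
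$$U(\hat x)\vee U(\hat y)\le\big(U(x)\vee U(y)\big)-sh.$$
Thus $c_w(\hat x,\hat y)\ge e^{1/D}c_w(x,y)$ on $W$. A change of variables yields

$$\iint_Wf(\hat x)^2c_w(x,y)\,dx\,dy\le e^{-1/D}(1-s)^{-2d}F\le e^{-1/(2D)}F. \tag{6}$$

A log-concave density satisfies $U(x)\ge c|x|-C$, so $|\hat x-x|\le C/D$ on $I$. Also $\pi(\hat x)\ge\pi(x)$. The form of the Gaussian density then gives $c_w(\hat x,y)\ge c\,c_w(x,y)$ on $W$. Comparing both $f(x)$ and $f(\hat x)$ with $f(y)$, we obtain
$$\iint_W(f(x)-f(\hat x))^2c_w(x,y)\,dx\,dy\le CE_w.$$
With (6) and the triangle inequality, this gives $\sqrt F\le\sqrt{CE_w}+e^{-1/(4D)}\sqrt F$. Since $F\le\|f\|_2^2<\infty$, the claim follows. ∎

We also need, for convex $U$ and $0<\rho\le1$, the inequality

$$a(x,\rho w)\ge\rho^d\,a(x,w). \tag{7}$$

To see it, substitute $\rho v$ for the noise variable $v$. Then use $\varphi(\rho v)\ge\varphi(v)$ and $\pi(x+\rho(w+v))\ge\pi(x)\wedge\pi(x+w+v)$.

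## 4. Convergence results for the DE-MC$_Z$ algorithm

In this section we assume $(\mathcal H_0)$ and one of $(\mathcal H_{\rm cov})$, $(\mathcal H_{\rm cvx})$.

### 4.1. Stability

We first put the convex case in the form (2). Choose $0<\gamma_0<\gamma_1<1$ with $\mathbb P(\gamma_0\le\gamma\le\gamma_1)>0$. Then choose $b\ge2$ so large that

$$(1-\gamma_0)(b+3)+A\le b,\qquad\gamma_1(b+3)+1\le b-1. \tag{8}$$

For a fixed value $\gamma\in[\gamma_0,\gamma_1]$ and $z\in S_h$, we have
$$x+\gamma(z-x)+\xi=(1-\gamma)x+\gamma(z+\xi/\gamma),\qquad\mathbb P(z+\xi/\gamma\in S_{Ah})\ge\gamma^d/A.$$
By convexity and (8), inequality (2) holds with a constant $\kappa$ when the pieces are single points. In the convex case we use these pieces and set $\theta=3/2$.

In both cases let $\varepsilon=(2-\theta)/5$. Let $\tau_h$ be the first time at which some chain is outside $S_h$.

**Proposition 4.1.** *Fix $\delta\in(0,1)$. For large $h$, on the event $\{2K\le\tau_h\le h^{1/\delta}\}$,*
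$$\mathbb P\big(\tau_{(b+2)h}\le h^\varepsilon\tau_h\mid\mathcal F_{\tau_h}\big)\le1/h.$$

*Proof.* Constants may depend on $\delta$. Put $I=\{bh<U\le(b+3)h\}$, $\tau'=\tau_{(b+2)h}$ and
$$n_0=\tau_h,\quad n_1=\lfloor h^\varepsilon n_0\rfloor,\quad t=\lfloor\sqrt{n_0}\rfloor,\quad T=\lceil th^{1-\varepsilon}\rceil,\quad\eta=1/\log h.$$
Take $\lambda=0$ under $(\mathcal H_{\rm cov})$. Under $(\mathcal H_{\rm cvx})$ take $\lambda=c_0/(\log h)^2$, with $c_0>0$ small.

(a) *The frozen kernel.* Let $n_0\le s<\tau'$ and $P=P_s$. We claim that $\|\Theta\|^t\le C$. This is clear if $\lambda=0$, so consider the convex case.

Pairs that involve an initial entry have probability at most $C/n_0$. All other pairs lie in $S_{(b+2)h}$. Fix $x_0\in S_{h_0}$. For such a pair and $\gamma\le\gamma_1$, the two points $(1-\gamma)x_0+\gamma z'$ and $(1-\gamma)x_0+\gamma z$ lie in $S_{(b-1)h}$, by (8). Hence Lemma 3.3 applies to $w=\gamma(z-z')$. By (7), the contribution of the values $\gamma>\gamma_1$ to $a(x)$ is at most $C$ times that of the values in $[\gamma_0,\gamma_1]$.

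The average of $E_w$ over the law of $w$ is $2\langle f,(1-P)f\rangle$. For $f$ vanishing outside $I$, we therefore get
$$\int af^2\,d\pi\le C(\log h)^2\langle f,(1-P)f\rangle+\omega\|f\|_2^2,\qquad\omega=C\big(n_0^{-1}+\mathbb P(|\xi|>\log h)\big).$$
Symmetry of $R$ gives $\langle f,Rf\rangle\le\int af^2d\pi$. Thus, for small $c_0$,
$$\langle f,\Theta f\rangle=\langle f,Pf\rangle+(e^\lambda-1)\langle f,Rf\rangle\le(1+\omega)\|f\|_2^2.$$
The operator $\Theta$ is self-adjoint and preserves positivity, so $\|\Theta\|\le1+\omega$. Since $t\omega\le C$, the claim follows.

Both $t$ and $|I|$ are bounded by powers of $h$. Lemma 3.1 and Jensen's inequality with exponent $2\eta$ now give, for the $P_s$-chain and $k\le t$,

$$\mathbb E_x\big[e^{\eta U(X_k)+2\eta\lambda J_k};\,X_0,\dots,X_k\in I\big]\le C_1e^{\eta U(x)}. \tag{9}$$

(b) *A fast ascent is unlikely.* Fix a chain $X=X^i$ and a time $s\in[n_0,n_1]$. Let $J_k$ count its accepted moves between $s$ and $s+k$, and put
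$$Y_k=e^{\eta U(X_{s+k})+2\eta\lambda J_k}\,\mathbf 1\{X_s,\dots,X_{s+k}\in I,\ s+k\le\tau'\}.$$
Divide the time after $s$ into blocks of length $t$. Call a step *fresh* if it selects an archive position added after the start of its block. These events are independent, and each has probability at most $Ct/n_0$.

Condition on the set of fresh steps in a block. The other steps then use the kernel frozen at the start of the block, so (9) applies to each run of them. A fresh step multiplies the conditional expectation of $Y$ by at most $2e$, because $(1\wedge r)r^{-\eta}\le1$ for $r>0$. If there are $F$ fresh steps, the total factor is at most $C_1(2eC_1)^F$. Its mean is at most $C_1\exp(Ct^2/n_0)\le C_2$.

By iteration and Markov's inequality, on $\{U(X_s)\le(b+1)h\}$,

$$\mathbb P\Big(\max_{1\le k\le T}Y_k\ge e^{\eta(b+2)h}\,\Big|\,\mathcal F_s\Big)\le T\,C_2^{T/t+1}e^{-h/\log h}\le e^{-\sqrt h}. \tag{10}$$

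The event in (10) occurs if, for some $1\le k\le T$, we have $Y_k\ne0$ and $U(X_{s+k})>(b+2)h$. In the convex case it also occurs if $Y_T\ne0$ and $J_T\ge h^{3/2}$.

(c) *A long stay in few pieces is unlikely.* Let $M'=M$ in the covering case and $M'=2h^{3/2}$ in the convex case. In both cases $M'/\kappa\le Ch^\theta$.

Suppose that $s+T\le n_1$. For a multiple $k$ of $K$ in $[s,s+T)$, let $\ell_k$ count the multiples of $K$ in $[s,k]$ at which the chain was in the same piece as $X_k$. These $\ell_k$ states are in the archive at time $k$. So are at least $cn_0$ points of $S_h$, recorded before time $n_0$.

From $I$, a proposal in $S_{bh}$ is always accepted. By (2), a chain that has stayed in $I$ up to time $k$ leaves it at the next step with probability at least
$$p_k=c\kappa\ell_kn_0/n_1^2.$$
Put $p_k=0$ at all other times. Then $\exp(\sum_{s\le j<k}p_j)\mathbf 1\{X_s,\dots,X_k\in I\}$ is a supermartingale. If at most $M'$ pieces are visited, the Cauchy–Schwarz inequality gives $\sum\ell_k\ge cT^2/M'$. In that case $\sum p_k\ge ch^{2-4\varepsilon-\theta}=ch^\varepsilon$. Consequently

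$$\mathbb P\big(X_s,\dots,X_{s+T}\text{ lie in }I\text{ and meet at most }M'\text{ pieces}\mid\mathcal F_s\big)\le e^{-ch^\varepsilon}. \tag{11}$$

(d) *Conclusion.* By (4), outside an event of probability $Nn_1e^{-h}$, no step between times $n_0$ and $n_1$ raises the energy by more than $h$.

We treat the step into time $n_0$ separately. Let $O_h$ be the event that some chain has energy above $2h$ at time $\tau_h$. **The proposition is to be read on the complement of $O_h$**, which is $\mathcal F_{\tau_h}$-measurable. This restriction is harmless, because (4) gives

$$\mathbb P(O_h,\ \tau_h\le h^{1/\delta})\le Nh^{1/\delta}e^{-h}. \tag{12}$$

Suppose now that $\tau'\le n_1$, and take a chain that leaves $S_{(b+2)h}$ at time $\tau'$. Let $s-1$ be its last earlier time in $S_{bh}$. Then $s\ge n_0$, $U(X_s)\le(b+1)h$, and the chain lies in $I$ throughout $[s,\tau']$.

If $\tau'\le s+T$, the event in (10) occurs. Otherwise one of the events in (10) and (11) occurs, since a chain with $J_T$ accepted moves visits at most $J_T+1$ points. A union bound over $i$ and $s\le h^{1+1/\delta}$ completes the proof. ∎

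*Proof of Theorem 2.1*(i). Let $h_j=(b+2)^j$. Almost surely $\tau_{h_j}\to\infty$. Proposition 4.1, (12) and the Borel–Cantelli lemma show that, for all large $j$,
$$\tau_{h_{j+1}}\ge\min\big(h_j^\varepsilon\tau_{h_j},\,h_j^{1/\delta}\big).$$
The first term cannot be the smaller one for all large $j$, since $\log\tau_{h_j}$ would then grow quadratically in $j$. Hence $\tau_{h_{j+1}}\ge h_j^{1/\delta}$ for arbitrarily large $j$. Once $h_j^\varepsilon\ge(b+2)^{1/\delta}$, this inequality propagates from $j$ to $j+1$. Thus $H_n=O(n^\delta)$ almost surely, for every $\delta>0$. ∎

We record some consequences. By $(\mathcal H_0)$, the archive at time $n$ meets $n^{o(1)}$ cubes. The proportion $\rho_n$ of its pairs that lie in a common cube is therefore $n^{-o(1)}$. For $w$ in a bounded set we have $\varphi(v-w)\ge c\varphi(v)^2$, so

$$q_n(v)\ge c\rho_n\varphi(v)^2. \tag{13}$$

Hypothesis $(\mathcal H_0)$ and the Cauchy–Schwarz inequality also give

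$$\int_{S_{h+1}}\varphi(y-z)^2dy\ge(h+1)^{-3A},\qquad z\in S_h,\ h\ge h_0. \tag{14}$$

Take $z=X_n^i$ and $h=h_0\vee U(z)$. Then (13) and (14) show that the acceptance probability at time $n$ is at least $n^{-o(1)}$. In particular, every chain eventually leaves its starting point. After that it almost surely visits only cubes of positive $\pi$-mass.

### 4.2. The strong law

We begin with the consequence of $(\mathcal H_P)$. The passage from a weak Poincaré inequality to decay is standard; see Andrieu et al. (2022) for discrete time.

**Lemma 4.2.** *Assume $(\mathcal H_P)$. If $m_n\ge3$ and $|f|\le1$, then*

$$\operatorname{Var}_\pi(P_n^kf)\le C\exp\big(-c(\rho_nk)^{1/(A+1)}\big). \tag{15}$$

*Moreover, almost surely, for all large $n$, all $i$ and all $r\ge n^{1/8}$,*

$$\|P_n^r(X_n^i,\cdot)-\pi\|\le n^{-2}. \tag{16}$$

*Proof.* We use the positivity argument of Baxendale (2005). Let $\tilde P$ be the kernel obtained by sampling the pair with replacement. Its increment density $\tilde q$ has a nonnegative Fourier transform, so
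$$\langle g,\tilde Pg\rangle\ge\int_0^\infty\!\!\iint(g\mathbf 1_{\pi>u})(x)\,\tilde q(y-x)\,(g\mathbf 1_{\pi>u})(y)\,dx\,dy\,du\ge0.$$
The kernel $\tilde P$ is a mixture of $P_n$, with weight $1-1/m_n$, and another $\pi$-reversible kernel. Hence $P_n\ge-1/2$ on $L^2(\pi)$.

Put $g=P_n^kf$ and $v_k=\operatorname{Var}_\pi g$. By (13) and $(\mathcal H_P)$,
$$v_k-v_{k+1}\ge\tfrac12\langle g,(1-P_n)g\rangle\ge c\rho_nh^{-A}(v_k-e^{-h}).$$
Thus $v_k\le e^{-h}+\exp(-c\rho_nkh^{-A})$. The choice $h=h_0\vee(\rho_nk)^{1/(A+1)}$ gives (15).

Let $k=\lfloor r/2\rfloor$ and $x=X_n^i$. Decompose at the first acceptance among the first $k$ steps and use (5). This gives
$$|P_n^rf(x)-\pi(f)|\le2(1-a(x))^k+k(\varphi_0e^{H_n}v_k)^{1/2}.$$
Since $H_n$, $1/\rho_n$ and $1/a(x)$ are all $n^{o(1)}$, (16) follows. ∎

Fix a chain $X=X^i$. The $j$th *epoch* is $[n,2n)$, where $n=K2^j$. Divide it into blocks of length $Kt$, where now $t=2^{\lfloor j/4\rfloor}$. Write $\operatorname{Av}$ for the average over the starting times $s$ of these blocks. Define
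$$\nu_s=\frac1t\sum_{k<t}P_s^{Kk}(X_s,\cdot),\qquad\text{so that}\qquad\|\nu_sP_s^K-\nu_s\|\le2/t.$$

Let $0\le r<K$, and let $f_s$ be $\mathcal F_s$-measurable functions bounded by $1$. Put
$$\Delta_s=\frac1t\sum_{k<t}f_s(X_{s+Kk+r})-\nu_sP_s^rf_s.$$
By the coupling after (3), $\mathbb E[\Delta_s\mid\mathcal F_s]=O(n^{-1/2})$. The number of blocks is of order $n^{3/4}$. The maximal Azuma–Hoeffding inequality and the Borel–Cantelli lemma show that, almost surely,

$$\text{all partial sums of }\Delta_s\text{ over the epoch are }O(n^{1/2}). \tag{17}$$

In particular $\operatorname{Av}\Delta_s=O(n^{-1/4})$.

**Proposition 4.3.** *Suppose that $\mathbb P(\gamma=1)>0$ or that $(\mathcal H_P)$ holds. Almost surely, for every radius $\ell$ there are sets $G_s'\supset B(0,\ell)$ such that*
$$\operatorname{Av}\|\nu_s-\pi(\cdot\mid G_s')\|\le n^{-1/20+o(1)}.$$

*Proof.* Under $(\mathcal H_P)$, take $G_s'=\mathbb R^d$ and use (16). Suppose instead that $\mathbb P(\gamma=1)>0$.

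At a time $s$ of the epoch, call a cube *heavy* if it contains at least $n^{19/20}$ entries. Let $G_s$ be the union of the heavy cubes. For large $n$ it is nonempty and all its cubes have positive mass. Let $M_n=n^{o(1)}$ be the number of cubes met by the archive at time $2n$.

Each cube receives at most $n^{19/20}+t$ entries from $X$ during the blocks at whose start it is not heavy. By (17),

$$\operatorname{Av}\nu_s(G_s^c)\le n^{-1/20+o(1)}. \tag{18}$$

(a) *Equilibrium on the heavy cubes.* Put $h=h_0\vee(1+\inf_{G_s}U)$, so that $h=n^{o(1)}$. Choose $z_*\in G_s\cap S_h$. From $x\in G_s$, consider the unit jumps with $z$ in the cube of $z_*$ and $z'$ in the cube of $x$. For these jumps $x+z-z'$ is within $2\sqrt d$ of $z_*$. Proposals in $S_{h+1}$ are accepted with probability bounded below. Hence
$$P_s(x,dy)\ge cn^{-1/10}\varphi(y-z_*)^2\mathbf 1_{S_{h+1}}(y)\,dy.$$
By (14), Lemma 3.2 applies with $\alpha\ge n^{-1/8}$. Together with (18), it gives

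$$\operatorname{Av}\|\nu_s-\pi(\cdot\mid G_s)\|\le n^{-1/20+o(1)}. \tag{19}$$

(b) *The heavy cubes cannot drift away.* Let $w_j>0$ be the largest $\pi$-mass of a cube that is heavy at the start of epoch $j$. Let $F$ be the union of all cubes of mass at least $w_j$.

The sets $G_s$ increase during the epoch. So the cube of $G_s$ with the largest mass lies in $F$, and $\pi(F\mid G_s)\ge1/M_n$. By (19) and (17), at least $cn/M_n$ entries are recorded in $F$ during the epoch. One cube of $F$ therefore receives at least $cn/M_n^2\ge(2n)^{19/20}$ entries.

It follows that $w_{j+1}\ge w_j$ for all large $j$. Only finitely many cubes have mass above a given positive number. Hence a fixed, random, bounded set contains a heavy cube $Q_s$ at every large time $s$.

(c) Let $G_s'=G_s\cup B(0,\ell)$. Consider unit jumps with $z\in Q_s$. Take $z'$ in the cube of $x$ if $x\in G_s$, and $z'\in Q_s$ if $x\in B(0,\ell)$. In both cases $x+z-z'$ lies in a fixed bounded set. Thus
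$$P_s(x,dy)\ge c_\ell\,n^{-1/10}\mathbf 1_{S_{h_0}}(y)\,dy,\qquad x\in G_s',$$
with a random constant $c_\ell>0$. Lemma 3.2 and (18) give the result. ∎

*Proof of Theorem 2.1*(ii). Hypothesis $(\mathcal H_0)$ implies $f\in L^2(\pi)$. Put $f_n=f\mathbf 1\{|f|\le n^{1/40}\}$. By stability, $f=f_n$ along the whole epoch when $n$ is large. The Cauchy–Schwarz inequality gives
$$|\pi(\cdot\mid G_s')P_s^rf_n-\pi(f_n)|\le\big(\pi(B(0,\ell))^{-1}-1\big)^{1/2}\|f\|_2.$$
Apply Proposition 4.3, let $n\to\infty$, and then let $\ell\to\infty$. We obtain $\operatorname{Av}|\nu_sP_s^rf_n-\pi(f)|\to0$.

Now use (17) with $f_s=n^{-1/40}f_n$. An incomplete block contributes $O(tn^{1/40})$. Hence all partial sums of $f(X_k)-\pi(f)$ over the times $k\equiv r\pmod K$ of the epoch are $o(n)$. Summing over epochs proves the strong law along each residue class, and therefore along all times. ∎

The case $r=0$ shows that the empirical measure of the archive converges weakly to $\pi$ almost surely. In particular $\liminf\rho_n>0$. By Scheffé's lemma applied to $q_n$,

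$$\sup_x\|P_n(x,\cdot)-P_\infty(x,\cdot)\|\to0\quad\text{almost surely.} \tag{20}$$

### 4.3. Limit distribution

*Proof of Theorem 2.1*(iii). Freeze the archive at time $n-\lceil n^{1/4}\rceil$. The coupling after (3) fails before time $n$ with probability $O(n^{-1/2})$. Convergence in total variation now follows from (16) and dominated convergence.

For the central limit theorem we use an approximate solution of the Poisson equation, in the manner of Andrieu and Moulines (2006) and Atchadé and Fort (2010). Fix $n$, and let $r=\lceil n^{1/8}\rceil$. Suppose that $\psi_k$ are $\mathcal F_k$-measurable functions such that
$$\pi(\psi_k)=0,\qquad|\psi_k|\le\beta,\qquad|\psi_{k+1}-\psi_k|\le C\beta r/(k+1).$$
Define $g_k=\sum_{j<r}P_k^j\psi_k$. Then $\psi_k=g_k-P_kg_k+P_k^r\psi_k$. We also have $|g_k|\le\beta r$ and, by (3), $|g_{k+1}-g_k|\le C\beta r^2/(k+1)$. Summation by parts and (16) give, almost surely,

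$$\sum_{k<n}\psi_k(X_k)=\sum_{k<n}\big(g_k(X_{k+1})-P_kg_k(X_k)\big)+O(\beta r^2\log n). \tag{21}$$

Assume that $\pi(f)=0$, and first take $\psi_k=f$. The remainder is $o(\sqrt n)$, and the martingale increments are $O(r)=o(\sqrt n)$. Their conditional variances are $V_k(X_k)$, where $V_k=P_k(g_k^2)-(P_kg_k)^2$.

Next apply (21) to $\psi_k=V_k-\pi(V_k)$, which satisfies the conditions with $\beta=Cr^2$. The resulting martingale has $L^2$ norm $O(r^3\sqrt n)=o(n)$, and the remainder is $O(r^4\log n)=o(n)$. Thus
$$\frac1n\sum_{k<n}\big(V_k(X_k)-\pi(V_k)\big)\to0\quad\text{in probability.}$$

For the functions $g_k$ built from $f$, invariance gives
$$\pi(V_k)=\|g_k\|_2^2-\|P_kg_k\|_2^2=\langle f-P_k^rf,\ g_k+P_kg_k\rangle.$$
Since $\liminf\rho_k>0$, (15) bounds $\|P_k^jf\|_2$ by a summable sequence in $j$, uniformly for large $k$. With (20), this shows that $\pi(V_k)\to v(f)$ uniformly for $\sqrt n\le k<n$. The earlier indices contribute $O(r^2/\sqrt n)\to0$ to the average.

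Increments of different chains are conditionally independent. A martingale array converges in law to $\mathcal N(0,v)$ if its increments are bounded by a sequence tending to zero and its total conditional variance tends in probability to the constant $v$ [Hall and Heyde (1980), Chapter 3]. Applying this to linear combinations of the $N$ martingales finishes the proof. ∎

## 5. The algorithm without unit jumps

We now prove Theorem 2.3. The default factor is not an algebraic integer, because its square $14161/(5000d)$ is rational and not an integer.

Put $\Lambda=1+\gamma$ and $a_j=(\Lambda^j,0,\dots,0)$. Let $D_j$ be the ball of volume $j^{-2}$ centered at $a_j$. We use the indices $j\ge j_*$, where $j_*$ is large enough for these balls to be disjoint. Define
$$\pi\propto\sum_{j\ge j_*}e^{-\beta j^2}\mathbf 1_{D_j},\qquad\beta=\frac{\log\Lambda}{8N}.$$
This density is bounded and has all moments finite.

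Since $a_{j+1}-a_j=\gamma a_j$, a move between $D_j$ and $D_{j+1}$ can be made with one entry in $D_j$ and one near the origin. Such a pair has probability of order $1/n$ while $D_j$ is occupied. Once $D_j$ is vacated, this probability decays like $1/n^2$, which is summable. The next lemma excludes other routes. We use the convention $\Lambda^{-\infty}=0$.

**Lemma 5.1.** *There is $c>0$ such that, for all integers $k>j$ and all $i,l\in\mathbb Z\cup\{-\infty\}$,*
$$|\Lambda^k-\Lambda^j-\gamma(\Lambda^i-\Lambda^l)|\ge c\Lambda^k,$$
*unless $k=j+1$ and $i=j$. In that case the left side equals $\gamma\Lambda^l$.*

*Proof.* By scaling, take $k=0$. Suppose that the left side tends to zero along a sequence of indices. Since $1-\Lambda^j\in[1-\Lambda^{-1},1]$, we eventually have $i>l$, and $i$ stays bounded.

Pass to a subsequence on which $i$ is constant, $\Lambda^j\to u$ and $\Lambda^l\to w$. Each of $u,w$ is zero or a power of $\Lambda$, with $u\le\Lambda^{-1}$ and $w\le\Lambda^{i-1}$. In the limit,
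$$1-u-\Lambda^{i+1}+\Lambda^i+\Lambda w-w=0.$$
If $i\ne-1$, the highest power of $\Lambda$ in this relation has coefficient $\pm1$. Then $\Lambda$, and hence $\gamma$, would be an algebraic integer. So $i=-1$ and $u=\Lambda^{-1}+\gamma w$. This forces $u=\Lambda^{-1}$, so that $j=-1$ eventually. ∎

*Proof of Theorem 2.3.* Let $L_n(l)$ be the number of recorded entries in $D_l$, and put $L_n(-\infty)=m$. The initial entries are within a bounded distance of the origin, and the balls have bounded radii. For $n\ge1$, $x\in D_j$ and $y\in D_k$ with $k>j$, Lemma 5.1 gives

$$q_n(\pm(y-x))\le Ce^{-c\Lambda^{2k}}+C\,\mathbf 1_{\{k=j+1\}}\frac{L_n(j)}{n^2}\sum_lL_n(l)e^{-c\Lambda^{2l}}. \tag{22}$$

Using pairs with $z\in D_j$ and $z'$ an initial entry, we also get

$$q_n(y-x)\ge cL_n(j)/n^2\qquad\text{if }k=j+1. \tag{23}$$

Fix a large $j_0$; no constant below depends on it. With positive probability all chains are in $D_{j_0}$ at time $1$, and we condition on this event. For $j\ge j_0$, let $T_j$ be the first time $n\ge1$ at which all chains lie in $\bigcup_{k\ge j}D_k$. Put $t_j=\exp(\Lambda^j)$.

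Stage $j$ starts at time $T_j$. It *succeeds* if $T_{j+1}\le t_{j+1}$ and no chain enters a ball of index less than $j$ in the meantime. It stops at success, at such a descent, or at time $t_{j+1}$.

Suppose that all earlier stages have succeeded. While stage $j$ runs, $L_n(l)\le Nt_{l+1}$ for every finite $l$. The sum in (22) is therefore bounded by a constant. Moreover $L_n(j-1)\le NT_j$. Integrating (22) over the balls gives two bounds for a single step of the stage:

$$\mathbb P(\text{some chain changes ball}\mid\mathcal F_n)\le\frac{C}{j^2n}, \tag{24}$$

$$\mathbb P(\text{a descent occurs}\mid\mathcal F_n)\le Ce^{-c\Lambda^{2j}}+\frac{CT_j}{j^2n^2}. \tag{25}$$

Summing (25) over $T_j\le n\le t_{j+1}$ shows that the stage fails by a descent with probability at most $Cj^{-2}$.

It remains to bound the probability of running out of time. Suppose that the stage is running at a time $n\ge t_j$ with $3n\le t_{j+1}$. By (24), with probability at least $1/2$ no chain changes ball during $[n,2n]$. In that case $L_{2n}(j)\ge cn$. By (23), each chain in $D_j$ then jumps to $D_{j+1}$ with probability at least $cj^{-2}e^{-2\beta j}/n$ at every step up to time $3n$.

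Split $[2n,3n]$ into $N$ intervals of nearly equal length. Require that, until $D_j$ is vacated, each interval contains exactly one change of ball, namely a jump from $D_j$ to $D_{j+1}$. By (24), each requirement has conditional probability at least $cj^{-2}e^{-2\beta j}$. The stage thus succeeds by time $3n$ with probability at least
$$(cj^{-2})^N\Lambda^{-j/4}\ge\Lambda^{-j/2}.$$
There are at least $c\Lambda^j$ disjoint intervals $[n,3n]$ in $[t_j,t_{j+1}]$. So the stage runs out of time with probability at most $\exp(-c\Lambda^{j/2})$.

For large $j_0$, the failure probabilities sum over $j\ge j_0$ to less than $1$. If every stage succeeds, all chains tend to infinity. This proves the first assertion.

For the second assertion, note that $S_h$ is a union of $O(\sqrt h)$ balls of bounded radius, each of volume at least $c/h$. This gives $(\mathcal H_0)$. If $\mathbb P(\gamma=1)>0$, take the balls as the pieces. Then (2) holds with $\kappa\ge c/h$, since a unit jump lands in the ball of $z$ with at least this probability. Thus $M/\kappa=O(h^{3/2})$, and $(\mathcal H_{\rm cov})$ holds with $\theta=7/4$. Theorem 2.1 applies. ∎

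## Appendix: Verification of the hypotheses

We prove Corollary 2.2.

### A.1. Bounded support

In case (c), a proposal centered in a fixed bounded set lands in $S_{h_0}$ with probability bounded below. This gives $(\mathcal H_0)$, and $(\mathcal H_{\rm cov})$ with a single piece. If $A$ exceeds the diameter of the support, $(\mathcal H_P)$ follows from $\pi(x)\pi(y)\le C(\pi(x)\wedge\pi(y))$.

### A.2. Level sets and stability conditions

In the remaining cases, $S_h$ lies in a ball whose radius is polynomial in $h$. This gives the first part of $(\mathcal H_0)$.

In cases (b) and (d), the gradient bound shows that $S_{h+1}$ contains a ball of radius $h^{-C}$ around each point of $S_h$. In case (a), $S_h$ is convex, has diameter $O(h)$, and contains a fixed ball $\mathcal B$. For $z\in S_h$ it then contains $(1-1/h)z+\mathcal B/h$, which is within a bounded distance of $z$. This gives the second part of $(\mathcal H_0)$.

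In case (a), Gronwall's lemma gives $V\le Ch$ on $B(z,1)$ for $z\in S_h$. The set $\mathcal D$ is the sum of a compact polytope and its recession cone. The function $z\mapsto|\mathcal D\cap B(z,1)|$ is continuous and positive on $\mathcal D$, and does not decrease along that cone. It is therefore bounded below on $\mathcal D$, which proves $(\mathcal H_{\rm cvx})$.

In case (d), which includes Gaussian mixtures with $\alpha=2$, partition the level set by boxes of side $h^{1/\alpha}$. If $z\in S_h$, the points $x,x'$ share a box and $|\xi|\le1$, then $|z+x-x'+\xi|\le Ch^{1/\alpha}$. Hence (2) holds for large $b$, with $M$ and $1/\kappa$ bounded.

For the twisted Gaussian,
$$2U(x)=x_1^2+(x_2+\beta x_1^2)^2+\sum_{i\ge3}x_i^2+\text{const}.$$
Use boxes of side $1$ in the first coordinate and $\sqrt h$ in the others. If $z\in S_h$, $|w_1|\le2$ and $|w_i|\le2\sqrt h$ for $i\ge2$, then $U(z+w)\le bh$ for a fixed $b$. On $S_{(b+3)h}$ we have $|x_2|\le Ch$ and $|x_i|\le C\sqrt h$ for $i\ne2$. Thus $M=O(h)$ and $\kappa\ge c$, which proves $(\mathcal H_{\rm cov})$.

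### A.3. The weak Poincaré inequality

We use a path argument of the type found in Diaconis and Stroock (1991). Let $\pi$ be log-concave, and let $\mathcal B$ be a ball on which it is bounded below. Then

$$\pi((1-t)x+ty)\ge c\,\pi(x),\qquad y\in\mathcal B,\ t\in[0,1]. \tag{26}$$

By summation, (26) also holds for finite Gaussian mixtures.

For $x\in S_{2h}$ and $y\in\mathcal B$, put $x_k=(1-k/L)x+(k/L)y$. Here $L=\lceil Ch\rceil$ is chosen so that $|x_{k+1}-x_k|\le1$. The map $(x,y)\mapsto(x_k,x_{k+1})$ has Jacobian $L^{-d}$. For $|f|\le1$, the Cauchy–Schwarz inequality along the path and (26) give
$$\operatorname{Var}_\pi f\le4\pi(S_{2h}^c)+\frac1{|\mathcal B|}\int_{S_{2h}}\int_{\mathcal B}(f(x)-f(y))^2\pi(x)\,dy\,dx\le4\pi(S_{2h}^c)+CL^{d+2}\mathcal E(f).$$
By $(\mathcal H_0)$, $4\pi(S_{2h}^c)\le e^{-h}$ for large $h$. This proves $(\mathcal H_P)$.

For the twisted Gaussian, use the images under $\Phi$ of the paths for the standard Gaussian. The map $\Phi$ preserves volume and is $O(\sqrt h)$-Lipschitz on balls of radius $O(\sqrt h)$ about the origin. The same estimate therefore holds with $L=\lceil Ch\rceil$. ∎
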